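\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}

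\begin{document}
\title{An elementary proof of Lech's conjecture in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to S$ be a flat local map of local rings containing a field, and let
$d=\dim R$. Ma proved that $e(R)\leq\max\{1,d!/2^d\}\cdot e(S)$, which gives
Lech's conjecture for $d=3$. We give a short proof of the stronger inequality
$e(R)\leq e(S)$, which is the equal characteristic case of a recent theorem of
OpenAI. The main step is a diagram chase combined with the semicontinuity of
the rank of a matrix. It loses a factor equal to a dimension, and we remove
this factor by taking tensor powers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following problem on Hilbert--Samuel multiplicities goes back to Lech
\cite{Lech60}.

\begin{conjecture}[Lech]
If $(R,\m)\to(S,\n)$ is a flat local map of Noetherian local rings, then
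$e(R)\leq e(S)$.
\end{conjecture}

For a long time it was accessible only under extra hypotheses, among them:
\begin{enumerate}
\item $R$ has dimension at most two, or the closed fiber is a complete
intersection \cite{Lech60}, \cite{Lech64};
\item $R$ contains a field and has dimension three \cite{Ma17};
\item $R$ is a standard graded algebra over a perfect field, localized at its
irrelevant ideal \cite{Ma23}.
\end{enumerate}
Case (2) comes from the main theorem of \cite{Ma17}, which states that in equal
characteristic
\[
e(R)\leq\max\{1,d!/2^d\}\cdot e(S),\qquad d=\dim R.
\]
In September 2026 the conjecture was proved in full by OpenAI \cite{OAI}. The
purpose of this paper is to give a simpler proof of Ma's theorem. The argument
gives the constant $1$ in every dimension at no extra cost.

\begin{theorem}\label{thm:main}
Let $(R,\m)\to(S,\n)$ be a flat local map of Noetherian local rings containing
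a field. Then $e(R)\leq e(S)$.
\end{theorem}

Here is the proof in characteristic $p>0$ in outline. From $R\to S$ we build a
ring $T$, finite of rank $r=e(R)$ over $k[[x_1,\dots,x_n]]$, and a free complex
$F$ of length $n$ over $T$ whose Frobenius pullbacks satisfy
$\ell(H_0(F^{[q]}))/q^n\to e(S)$. The differentials of $F^{[q]}$ vanish to order
about $q$. So we want to bound $M=H_0(F)$ from below when the differentials of
a complex $F$ vanish to a large order $s$. We write down a matrix $\Phi$ over
$k[x_1,\dots,x_n]$ of rank $(n-1)!$. By semicontinuity, the linear map
$M\otimes\Phi$ has rank at most $(n-1)!\,\ell(M)$. By a diagram chase, it is
injective on a subspace of dimension about $(n-1)!\,rs^n/n$. This gives
$e(S)\geq e(R)/n$. The same estimate for the $m$-th tensor power of $F$ gives
$e(S)^m\geq e(R)^m/(nm)$, and we let $m\to\infty$.

\subsection*{Relation to earlier work}
The closest work is \cite{OAI}, and the overall strategy is the one used there:
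estimate $H_0$ of a complex whose differentials have high order, with the help
of the bundles of Eisenbud and Schreyer \cite{ES}, and then apply Frobenius.
For domains, the conclusion of our Theorem~\ref{thm:lower} is contained in the
bound on Dutta multiplicities in \cite{OAI}. The complex $F$ comes from
\cite{Ma17} and \cite[Proposition 8.3]{IMW}.

What differs is the proof of the estimate. In \cite{OAI} it is proved with the
sharp constant, for an abstract length function over a non-Noetherian ring.
This is done by comparing Euler characteristics on a blowup through towers of
thickenings, and by placing the cohomological roots of the bundle near the
critical points of a polynomial. We replace all of this by the chase and the
rank bound, which are enough because tensor powers restore the constant. The
rank bound is a form of the inequality behind Young flattenings \cite{LO},
\cite{Gal}. We need no blowups, perfections or normalized lengths. Nor do we
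need the local Chern characters, the results on complete intersection fibers,
or the case division by embedding dimension that occur in \cite{Ma17}. Beyond
textbook material we quote only Nagata's localization theorem, Horrocks'
splitting criterion and Artin approximation. Unlike \cite{OAI}, we do not treat
mixed characteristic.

Ma has also posted a manuscript on the conjecture in all characteristics
\cite{Ma26a}. We have not seen it, so we cannot rule out overlap with it.
According to \cite{Ma26b}, its tools include perfectoid normalized lengths,
localized Chern characters and a descent theorem in $K$-theory.

Section 2 collects standard facts on multiplicities and on free complexes.
Section 3 constructs $T$ and $F$. Section 4 contains the length estimate,
Proposition~\ref{prop:estimate}, and deduces Theorem~\ref{thm:main} in
characteristic $p>0$. Section 5 deduces the case of characteristic $0$.

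\section{Multiplicities and short complexes}

All local rings are Noetherian. We write $\ell$ for length,
$\Kos(\ux;M)$ for a Koszul complex, and $\chi$ for the alternating sum of the
lengths of the homology modules of a complex. In characteristic $p>0$, the
letter $q$ denotes a power of $p$.

\subsection{Multiplicities}
Let $(R,\m)$ be local of dimension $d$, and let $\ux=x_1,\dots,x_d$ be a system
of parameters. We use the following facts. For the first three see
\cite[\S14]{Mat} and \cite[\S\S4.6--4.7]{BH}; the last is \cite[(40.1)]{Nag}.
\begin{enumerate}[(M1)]
\item If $R/\m$ is infinite, we can choose $\ux$ to generate a \emph{reduction}
of $\m$, meaning that $\m^{a+1}=(\ux)\m^a$ for some $a$. For any such $\ux$ we
have $e(\ux,R)=e(R)$. If $R$ is complete with coefficient field $K$, then $R$
is finite over $K[[\ux]]$ of rank $e(\ux,R)$.
\item For a finitely generated module $M$ we have
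$\chi(\Kos(\ux;M))=e(\ux,M)$. This number is additive in $M$ and is zero when
$\dim M<d$.
\item We have $e(R)\leq e(\ux,R)\leq t^{-d}\ell(R/(x_1^t,\dots,x_d^t))$ for all
$t\geq1$, and the last term tends to $e(\ux,R)$ as $t\to\infty$.
\item If $R$ is complete and $\p$ is a prime with $\height\p+\dim R/\p=d$, then
$e(R_\p)\leq e(R)$.
\end{enumerate}

We begin with the usual reductions (compare \cite[Section 2]{Ma17}).

\begin{lemma}\label{lem:reduction}
In each characteristic, it is enough to prove Theorem~\ref{thm:main} when $R$
and $S$ are complete of the same dimension $d\geq1$, $R$ is a domain with
infinite residue field, and $S/\n$ is algebraically closed.
\end{lemma}

\begin{proof}
Pass to $R[t]_{\m R[t]}\to S[t]_{\n S[t]}$ and complete both rings; the
multiplicities do not change. Choose a minimal prime $\q$ of $\m S$ with
$\dim S/\q=\dim S/\m S$. By flatness $\height\q=\dim R$ and
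$\height\q+\dim S/\q=\dim S$. So (M4) lets us replace $S$ by $S_\q$. Complete
this ring and extend a coefficient field to its algebraic closure. Now
$\dim S=\dim R=d$, and $\dim S/\p S=\dim R/\p$ for every prime $\p$ of $R$.
Take a filtration of $R$ with factors $R/\p_i$, where each $\p_i$ is prime, and
tensor it with $S$. This gives $e(R)=\sum e(R/\p_i)$ and
$e(S)=\sum e(S/\p_iS)$, both sums running over the $i$ with $\dim R/\p_i=d$.
So we may assume that $R$ is a domain. If $d=0$, then $e(R)=1$ and there is
nothing to prove.
\end{proof}

\subsection{Short complexes}

\begin{setting}\label{setting}
Let $k$ be an infinite field and $A=k[[x_1,\dots,x_n]]$, where $n\geq1$. Let
$(T,\m_T)$ be a local ring with residue field $k$ that is a module-finite
extension of $A$, and put $r=\rank_AT$. A \emph{short complex} is a complex
\[
F\colon\quad 0\to F_n\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\to0
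\]
of finite free $T$-modules whose homology has finite length. Equivalently, $F$
becomes contractible after inverting any $x_i$.
\end{setting}

In characteristic $p>0$, let $F^{[q]}$ be the base change of $F$ along the
$q$-th power map of $T$. Its matrices are those of $F$ with the entries raised
to the $q$-th power, and it is again short. The next lemma is due to Roberts
\cite{Rob76}, \cite{Rob89}, with part (2) building on work of Dutta
\cite{Dut}. We include its proof.

\begin{lemma}\label{lem:roberts}
In Setting~\ref{setting} the following hold.
\begin{enumerate}
\item There are a nonzero element $c\in(\ux)A$ and $A$-linear maps
$\alpha\colon T\to A^r$ and $\beta\colon A^r\to T$ such that $\alpha\beta$ and
$\beta\alpha$ are multiplication by $c$, and $cH_i(F)=0$ for every short
complex $F$ and every $i\geq1$.
\item In characteristic $p>0$, we have $\ell(H_i(F^{[q]}))=O(q^{n-1})$ for
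every short complex $F$ and every $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The modules $T$ and $A^r$ become isomorphic over the fraction field of $A$.
Clearing denominators gives maps $\alpha_0$ and $\beta$ whose two composites
are multiplication by some nonzero $c_0\in(\ux)A$. Since $c_0$ acts on $T$
through $A^r$, it kills $H^j_{(\ux)}(T)$ for $j<n$. A short complex $F$ is
quasi-isomorphic to its tensor product with the \v Cech complex on $\ux$. Hence
$H_i(F)$ has a filtration whose factors are subquotients of the modules
$F_{i+j}\otimes_T H^j_{(\ux)}(T)$ for $0\leq j\leq n-i$. So $c=c_0^n$ kills
$H_i(F)$ for $i\geq1$, and we take $\alpha=c_0^{n-1}\alpha_0$.

(2) Extend $c$ to a system of parameters $c,y_2,\dots,y_n$ of $A$. The homotopy
classes of endomorphisms of $F$ form a module of finite length. So, after
replacing the $y_j$ by powers, each $y_j$ is null-homotopic on $F$. Then
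$y_j^q$ is null-homotopic on $F^{[q]}$. Put
$E_q=\Kos(c,y_2^q,\dots,y_n^q;T)$. By (1), $H_i(F^{[q]})$ embeds in the $i$-th
homology of $F^{[q]}\otimes\Kos(c;T)$, and this complex is a direct summand of
$F^{[q]}\otimes E_q$. Therefore
\[
\ell(H_i(F^{[q]}))\leq\sum_j\rank F_j\cdot\sum_j\ell(H_j(E_q))
\leq\sum_j\rank F_j\cdot q^{n-1}\sum_j\ell(H_j(E_1)).
\]
The last step uses the exact triangles $\Kos(u)\to\Kos(uv)\to\Kos(v)$.
\end{proof}

\section{The short complex of a flat local map}

In this section $R\to S$ is a flat local map of characteristic $p>0$ that
satisfies the conditions of Lemma~\ref{lem:reduction}. We express $e(R)$ as a
rank and $e(S)$ as an Euler characteristic. The ring $T$ below is an explicit
Cohen factorization in the sense of \cite{AFH}.

\begin{proposition}\label{prop:complex}
There are rings $A\subseteq T$ as in Setting~\ref{setting} and a short complex
$F$ over $T$ such that:
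\begin{enumerate}
\item $\rank_AT=e(R)$, and the variables of $A$ generate a reduction of $\m_T$;
\item $F_0=T$ and $\partial F\subseteq\m_TF$;
\item $\chi(F^{[q]})=q^ne(S)$ for all $q$, where $n=\dim T$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The ring.} Choose a coefficient field $K$ of $R$ and a reduction
$(\ux)=(x_1,\dots,x_d)$ of $\m$. By (M1), $R$ has rank $e(R)$ over
$A_0=K[[\ux]]$. Write $S$ as a quotient of $P=k[[y_1,\dots,y_h]]$, where
$k=S/\n$. The field $K$ is formally smooth over $\mathbb{F}_p$
\cite[Theorem 26.9]{Mat} and $P$ is complete, so $K\to S$ lifts to a ring map
$K\to P$. Put
\[
A=P[[\ux]]=k[[\uy,\ux]],\qquad T=R\otimes_{A_0}A,\qquad n=h+d.
\]
The map $A_0\to A$ is flat because $\ux$ is a regular sequence on $A$. So $T$
is flat over $R$, it is finite of rank $e(R)$ over $A$, and $T/\m T=P$. Since
$\m$ is nilpotent modulo $(\ux)$, the ring $T$ is local with
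$\m_T=\m T+(\uy)T$. The ideal $(\uy,\ux)T$ is a reduction of $\m_T$, which
proves (1). The maps $R\to S$ and $P\to S$ induce a surjection $T\to S$.

\emph{The complex.} Let $G$ be the minimal free resolution of $S$ over $T$. As
$T$ and $S$ are flat over $R$, the complex $G/\m G$ is a minimal free
resolution of $S/\m S$ over the regular ring $P$. Hence $G_i=0$ for $i>h$.
Let $\uz=z_1,\dots,z_d\in\m_T$ lift generators of a reduction of $\n$, and put
\[
F=G\otimes_T\Kos(\uz;T).
\]
This complex lies in degrees $0,\dots,n$ and is quasi-isomorphic to
$\Kos(\uz;S)$. So it is short, it satisfies (2), and $\chi(F)=e(S)$.

\emph{The Euler characteristic.} For a finitely generated $T$-module $M$, (M2)
gives
\[
\chi(F\otimes_TM)=\sum_i(-1)^ie\bigl(\uz,\Tor_i^T(S,M)\bigr).
\]
This is zero if $M$ is killed by a nonzero $a\in A_0$, because then
$\dim S/aS<d$.

For a ring $D$, let $D^{(q)}$ denote $D$ regarded as a $D$-algebra through the
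$q$-th power map. Consider $R'=R\otimes_{A_0}A_0^{(q)}$, a finite extension of
$A_0^{(q)}$. It contains the domain $R$, and the $q$-th power of each of its
elements lies in $R$. So $R'$ has a unique minimal prime, and every other prime
contains a nonzero element of $A_0^{(q)}$. Since $k$ is perfect,
\[
R'\otimes_{A_0^{(q)}}A^{(q)}=T\otimes_AA^{(q)}
\]
is a free $T$-module of rank $q^n$. For a finitely generated $R'$-module $W$ we
may therefore define
\[
\theta(W)=\chi\bigl(F\otimes_T(W\otimes_{A_0^{(q)}}A^{(q)})\bigr).
\]
The function $\theta$ is additive, since $A^{(q)}$ is flat over $A_0^{(q)}$. It
vanishes when $W$ is torsion over $A_0^{(q)}$, since such a $W$ is killed by a
nonzero element of $A_0$. A prime filtration now shows that $\theta(W)$ is
proportional to the rank of $W$ over $A_0^{(q)}$. The $R'$-modules $R'$ and
$R^{(q)}$ both have rank $e(R)$, and
$R^{(q)}\otimes_{A_0^{(q)}}A^{(q)}=T^{(q)}$. Lengths over $T$ and over
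$T^{(q)}$ agree, again because $k$ is perfect. Thus
\[
\chi(F^{[q]})=\theta(R^{(q)})=\theta(R')=q^n\chi(F)=q^ne(S).\qedhere
\]
\end{proof}

\section{The inequality in characteristic $p>0$}

The first two subsections are independent of the characteristic. We keep
Setting~\ref{setting}, and we write $B=k[x_1,\dots,x_n]\subseteq A$ with its
standard grading.

\subsection{Two lemmas over the polynomial ring}
The first lemma is the upper bound in our argument (compare \cite{LO},
\cite{Gal}).

\begin{lemma}\label{lem:rank}
Let $N$ be a submodule of rank $\rho$ of a finite free $B$-module $E$. Let $M$
be a finitely generated $B$-module killed by a power of $(\ux)$. Then the image
of $M\otimes_BN\to M\otimes_BE$ has dimension at most $\rho\cdot\dim_kM$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a matrix whose columns generate $N$, and let
$X=(X_1,\dots,X_n)$ be the commuting nilpotent operators by which $\ux$ acts on
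$M$. We must bound the rank of the block matrix $\Phi(X)$. For
$\lambda\in k^n$, the operators $X+\lambda$ make $M$ a module over the local
ring of $B$ at $\lambda$. Suppose that some $\rho\times\rho$ minor of $\Phi$ is
nonzero at $\lambda$. Over that local ring, $\Phi$ is then equivalent to an
identity block of size $\rho$ bordered by zeros, so $\Phi(X+\lambda)$ has rank
$\rho\dim_kM$. Hence all larger minors of $\Phi(X+\lambda)$ vanish on a Zariski
dense set of $\lambda$. They therefore vanish at $\lambda=0$.
\end{proof}

The second lemma supplies the module $N$. It is the construction of
\cite[Theorem 6.1]{ES}, written as a free complex. We use Horrocks' criterion
\cite{Hor}: a vector bundle on $\PP^{n-1}$ is a direct sum of line bundles if
all its twists have $H^i=0$ for $0<i<n-1$.

\begin{lemma}\label{lem:linear}
Let $n\geq2$ and $s\geq1$. There is a complex
$0\to C^0\xrightarrow{\delta}\cdots\xrightarrow{\delta}C^{n-1}\to0$ of finite
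graded free $B$-modules, with maps of degree zero, such that:
\begin{enumerate}
\item $H^j(C)_t=0$ whenever $t<(n-1-j)s$;
\item $\dim_kH^0(C)_t=\prod_{i=1}^{n-1}(t-is+1)$ for $t\geq(n-1)s$.
\end{enumerate}
In particular, $H^0(C)$ has rank $(n-1)!$.
\end{lemma}

\begin{proof}
Let $Y=(\PP^1)^{n-1}$. Multiplication of binary linear forms is a finite flat
map $\pi\colon Y\to\PP^{n-1}=\operatorname{Proj}B$ with
$\pi^*\cO(1)=\cO(1,\dots,1)$. For $a\geq1$, a bidiagonal matrix in the two
coordinates of $\PP^1$ gives an exact sequence
\[
0\to\cO(-a)\to\cO(-1)^a\to\cO^{a-1}\to0.
\]
Let $\cE_a$ be the complex $\cO(-1)^a\to\cO^{a-1}$, placed in cohomological
degrees $0$ and $1$. The external tensor product
$\cE=\cE_s\boxtimes\cE_{2s}\boxtimes\cdots\boxtimes\cE_{(n-1)s}$ is a right
resolution of $\cO(-s,-2s,\dots,-(n-1)s)$. Put
\[
C^j=\bigoplus_{t\in\ZZ}H^0\bigl(Y,\cE^j(t,\dots,t)\bigr).
\]
Each $\cE^j$ is a sum of line bundles
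$\cO(\varepsilon_1,\dots,\varepsilon_{n-1})$ with $\varepsilon_i\in\{-1,0\}$.
By the K\"unneth formula, $\cE^j(t,\dots,t)$ has cohomology only in degree $0$
when $t\geq0$, and only in degree $n-1$ when $t<0$. By Horrocks' criterion
$\pi_*\cE^j$ is a sum of line bundles, so $C^j$ is finite free. Moreover
$C_t=0$ for $t<0$, while for $t\geq0$
\[
H^j(C)_t=H^j\bigl(Y,\cO(t-s,\,t-2s,\,\dots,\,t-(n-1)s)\bigr).
\]
The K\"unneth formula gives (2). It also shows that this group is zero unless
at least $n-1-j$ of the numbers $t-is$ are nonnegative, which gives (1). The
rank is read off from the leading term $t^{n-1}$ of the Hilbert polynomial.
\end{proof}

\subsection{The length estimate}
The following is the main step. On a first reading one may suppose that $T$ is
free over $A$; the proof then works with $c=1$ and $b=0$.

\begin{proposition}\label{prop:estimate}
In Setting~\ref{setting}, suppose that $n\geq2$. There is an integer $b\geq0$,
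depending only on $A\subseteq T$, with the following property. If $s>b$ and $F$
is a short complex with $F_0=T$ and $\partial F\subseteq(\ux)^sF$, then
\[
\ell(H_0(F))\geq\frac{r\,(s-b)^n}{n}.
\]
\end{proposition}

\begin{proof}
Take $c,\alpha,\beta$ from Lemma~\ref{lem:roberts}, and put $b=(2n+1)\ord(c)$,
where $\ord$ is the order of a power series. Take $C$ from
Lemma~\ref{lem:linear}. The $T$-modules $D_i^j=F_i\otimes_BC^j$ form a double
complex with commuting differentials $\partial$ and $\delta$. For
$u,v\in D_i^j$, write $u\equiv_tv$ if $u$ and $v$ have the same image in
$F_i\otimes_B(C^j/C^j_{\geq t})$. We need three facts.
\begin{enumerate}[(a)]
\item If $u\equiv_tv$, then $\partial u\equiv_{t+s}\partial v$.
\item If $u\in D_i^j$ with $i\geq1$ and $\partial u=0$, then
$cu\in\partial D_{i+1}^j$.
\item If $u\in D_i^j$ and $\delta u\equiv_t0$, where $t=(n-1-j)s$, then
$cu\equiv_t\delta y$ for some $y\in D_i^{j-1}$.
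\end{enumerate}
Fact (a) holds because $\partial F\subseteq(\ux)^sF$. Fact (b) holds because
$C^j$ is free and $cH_i(F)=0$. For (c), note that
$\overline C=C/C_{\geq t}$ equals $A\otimes_B\overline C$, and that
$H^j(\overline C)=0$ by Lemma~\ref{lem:linear}(1). Multiplication by
$c=\beta\alpha$ on $T\otimes_B\overline C$ factors through
$\overline C^{\oplus r}$, so it kills $H^j(T\otimes_B\overline C)$.

\begin{claim}
Let $0\leq i\leq n$, and let $w\in D_{i+1}^i$ satisfy $\delta\partial w=0$.
Then there is $y\in D_{i+1}^{i-1}$ with
$c^{2(n-i)}\partial w\equiv_{(n-i)s}\delta\partial y$.
\end{claim}

We use descending induction on $i$. For $i=n$ we have $w=0$. Let $i<n$ and put
$t=(n-1-i)s$. Since $\partial\delta w=0$, fact (b) gives
$w'\in D_{i+2}^{i+1}$ with $\partial w'=c\,\delta w$. Then
$\delta\partial w'=0$, so by induction
$c^{2(n-i)-2}\partial w'\equiv_t\delta\partial y'$ for some $y'\in D_{i+2}^i$.
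This says that the element
\[
u=c^{2(n-i)-1}w-\partial y'\in D_{i+1}^i
\]
satisfies $\delta u\equiv_t0$. By (c), $cu\equiv_t\delta y$ for some
$y\in D_{i+1}^{i-1}$. Applying $\partial$ and using (a) proves the claim.

Since $C^{-1}=0$, the case $i=0$ of the claim reads:
\begin{equation}\label{eq:chase}
\text{if } z\in\partial D_1^0 \text{ and } \delta z=0,\quad\text{then }
c^{2n}z\equiv_{ns}0.
\end{equation}
Put $M=H_0(F)$, $N=H^0(C)\subseteq C^0$ and $V=\bigoplus_{t<ns-b}N_t$. Consider
the $k$-linear map
\[
V^{\oplus r}\longrightarrow A^r\otimes_BN\xrightarrow{\ \beta\ }T\otimes_BN
\longrightarrow M\otimes_BN\longrightarrow M\otimes_BC^0=D_0^0/\partial D_1^0.
\]
We show that it is injective. If $v$ lies in its kernel, then
\eqref{eq:chase} applies to the image $z$ of $\beta(v)$ in $D_0^0$. Applying
$\alpha$, we find that $c^{2n+1}v$ is zero in
$(C^0/C^0_{\geq ns})^{\oplus r}$. Suppose $v\neq0$. As $C^0$ is free, the
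lowest degree term of $c^{2n+1}v$ is the product of the lowest degree terms of
$c^{2n+1}$ and of $v$. Its degree is less than $b+(ns-b)=ns$, a contradiction.

Lemma~\ref{lem:rank} now gives $r\dim_kV\leq(n-1)!\,\ell(M)$. On the other
hand, Lemma~\ref{lem:linear}(2) with $t=(n-1)s+i-1$ gives
\[
\dim_kV=\sum_{i=1}^{s-b}i(i+s)\cdots(i+(n-2)s)
\geq(n-1)!\sum_{i=1}^{s-b}i^{n-1}\geq(n-1)!\,\frac{(s-b)^n}{n},
\]
where we used $i+js\geq(j+1)i$ for $i\leq s$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in characteristic $p>0$}
We now remove the factor $1/n$ by the familiar tensor power trick.

\begin{theorem}\label{thm:lower}
In Setting~\ref{setting}, suppose that $k$ has characteristic $p>0$ and that
$(\ux)T$ is a reduction of $\m_T$. If $F$ is a short complex with $F_0=T$ and
$\partial F\subseteq\m_TF$, then
\[
\liminf_{q\to\infty}\frac{\ell(H_0(F^{[q]}))}{q^n}\geq r.
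\]
\end{theorem}

\begin{proof}
Choose $a$ with $\m_T^{a+1}=(\ux)\m_T^a$. For $q>a$, the entries of the
matrices of $F^{[q]}$ lie in $\m_T^q\subseteq(\ux)^{q-a}T$.

Fix $m\geq2$. Let $A_m$ be the power series ring over $k$ in $m$ sets of $n$
variables. Base change $T$ and $F^{[q]}$ along each of the $m$ inclusions
$A\to A_m$, and take the tensor product of the results over $A_m$. We obtain a
local ring $T_m$ with residue field $k$, finite of rank $r^m$ over $A_m$, and a
finite free $T_m$-complex in degrees $0,\dots,nm$. This complex is short, since
inverting any variable makes one tensor factor contractible. Its term in degree
zero is $T_m$, its matrices have entries in $\m_{A_m}^{q-a}T_m$, and its zeroth
homology is the $m$-th tensor power of $H_0(F^{[q]})$ over $k$. By
Proposition~\ref{prop:estimate} there is a constant $b_m$, independent of $q$,
such that
\[
\ell(H_0(F^{[q]}))^m\geq\frac{r^m(q-a-b_m)^{nm}}{nm}\qquad\text{for }q>a+b_m.
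\]
Hence the lower limit in the statement is at least $r\cdot(nm)^{-1/m}$. Let
$m\to\infty$.
\end{proof}

\begin{theorem}\label{thm:charp}
If $R\to S$ is a flat local map of local rings of characteristic $p>0$, then
$e(R)\leq e(S)$.
\end{theorem}

\begin{proof}
After applying Lemma~\ref{lem:reduction}, take $A$, $T$ and $F$ from
Proposition~\ref{prop:complex}. By Lemma~\ref{lem:roberts}(2) and
Theorem~\ref{thm:lower},
\[
e(S)=\lim_{q\to\infty}\frac{\chi(F^{[q]})}{q^n}
=\lim_{q\to\infty}\frac{\ell(H_0(F^{[q]}))}{q^n}\geq\rank_AT=e(R).\qedhere
\]
\end{proof}

\section{Descent from characteristic $0$}

We use the method of Peskine--Szpiro and Hochster (see \cite[Chapter 8]{BH}),
which was applied to this problem in \cite[Section 5]{Ma17}. As in \cite{OAI},
we preserve only a lower bound for $e(R)$ and an upper bound for $e(S)$. We
need the following form of Artin approximation \cite[Theorem 1.10]{Art}: a
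finite system of polynomial equations over $k[\ux]$ that has a solution in
$k[[\ux]]$ has a solution in the henselization of $k[\ux]_{(\ux)}$.

\begin{lemma}\label{lem:specialize}
Let $k$ be a field and $\ux=x_1,\dots,x_d$. For every finitely generated
$\ZZ[\ux]$-subalgebra $D$ of $k[[\ux]]$, there are a finite field $\kappa$ and
a $\ZZ[\ux]$-algebra map $D\to\kappa[[\ux]]$.
\end{lemma}

\begin{proof}
Apply Artin approximation to the defining equations of $D$. We get a
$\ZZ[\ux]$-algebra map $D\to E$, where $E$ is an \'etale $k[\ux]$-algebra with
a $k$-point over the origin. These data descend to a finitely generated subring
$W\subseteq k$. That is, $D$ maps to an \'etale $W[\ux]$-algebra $E_W$ with a
$W$-point over the origin. Let $\kappa$ be the quotient of $W$ by a maximal
ideal; it is a finite field. The completion of $E_W\otimes_W\kappa$ at the
given point is $\kappa[[\ux]]$.
\end{proof}

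\begin{proof}[Proof of Theorem~\ref{thm:main} in characteristic $0$]
Suppose that $e(S)<e(R)$, with $R\to S$ as in Lemma~\ref{lem:reduction}. Choose
a coefficient field $K$ of $R$ and a reduction $(\ux)=(x_1,\dots,x_d)$ of $\m$.
In characteristic $0$, the image of $K$ lies in a coefficient field $k$ of $S$
\cite[Theorem 28.3]{Mat}. Put $A=k[[\ux]]$ and replace $R$ by
$R\otimes_{K[[\ux]]}A$. This ring is local and flat over $R$, and $\m$
generates its maximal ideal. So the multiplicity is unchanged, and $S$ remains
flat by the local criterion. The two complete rings now have the same dimension
and residue field. Hence $S$ is finite free over $R$, and $R$ is finite of rank
$r=e(R)$ over $A$.

Let $\uz=z_1,\dots,z_d$ generate a reduction of $\n$. By (M3) there is $t$ such
that the ideal $I=(z_1^t,\dots,z_d^t)$ has colength $\mu<rt^d$ in $S$. Choose
$s_1,\dots,s_\mu\in S$ along a composition series of $S/I$. For a large integer
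$a$ we then have:
\begin{enumerate}
\item $R=A+\m$, \ $(\ux)\subseteq\m$ \ and \ $\m^{a+1}=(\ux)\m^a$;
\item $S=A+\n$, \ $(\uz)\subseteq\n$ \ and \ $\n^a\subseteq\m S\subseteq\n$;
\item $S=I+(s_1,\dots,s_\mu)$, \ and \
$\n s_i\subseteq I+(s_1,\dots,s_{i-1})$ for every $i$.
\end{enumerate}
Fix $A$-module generators of $R$ and $S$, and generators of $\m$ and $\n$. Then
(1)--(3) amount to finitely many equations among finitely many elements.

The ring $A$ is the directed union of its finitely generated
$\ZZ[\ux]$-subalgebras $D$, and $R$ and $S$ are finitely presented over $A$.
So for $D$ large enough, $R\to S$ is the base change of a finite free extension
$R_D\to S_D$ of finite $D$-algebras. Enlarging $D$, we may assume that the
chosen elements are defined over $D$ and that (1)--(3) hold over $D$. The
Fitting ideal $\operatorname{Fitt}_{r-1}(R_D)\subseteq D$ is zero, because it
becomes zero in $A\supseteq D$.

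Take a map $D\to A'=\kappa[[\ux]]$ from Lemma~\ref{lem:specialize}, and let
$R'\to S'$, $\m'$ and $\n'$ be obtained by base change. Conditions (1)--(3)
persist, and so does the vanishing of the Fitting ideal. Thus
$\rank_{A'}R'\geq r$, so $R'$ and $S'$ have dimension $d$. By (1) and (2), the
ideals $\m'$ and $\n'$ are nilpotent modulo $(\ux)$, so they lie in the
Jacobson radicals. The quotients by them are nonzero quotients of $\kappa$.
Hence $(R',\m')\to(S',\n')$ is a flat local map with residue fields $\kappa$.
By (1) and (M1),
\[
e(R')=\rank_{A'}R'\geq r.
\]
By (3) we have $\ell(S'/(z_1^t,\dots,z_d^t))\leq\mu$. So $\uz$ is a system of
parameters of $S'$, and (M3) gives $e(S')\leq\mu/t^d<r$. This contradicts
Theorem~\ref{thm:charp}.
\end{proof}

\end{document}
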